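\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\wU}{\widehat U}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \it}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent{\bf #1}\ }{\hfill$\Box$\par\medskip}
\newenvironment{prf}[1][Proof]{\par\noindent{\bf #1}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{On the space of maps between orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orbifold. Orbispace. Mapping space.}

\begin{abstract}
We give a short proof of W. Chen's theorem that the maps from a paracompact, locally compact and Hausdorff orbispace to an arbitrary orbispace form an orbispace. The proof rests on the fact that spaces of continuous maps, with the strong topology, preserve local homeomorphisms of the target. It does not use the two technical conditions imposed in the original theorem. The same construction yields the Banach orbifold of $C^r$-maps from a compact smooth orbifold to a smooth orbifold.
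\end{abstract}
\maketitle

\section{Introduction}

A map between manifolds can be deformed without changing the form in which it is given. A map between orbifolds is an equivalence class of groupoid homomorphisms, each defined on its own cover of the domain. To make a space out of such maps, one must show that a small deformation of one representative produces a small deformation of every other, and that it does so coherently. W. Chen \cite{C} proved this in the generality of orbispaces, by following the transition data of a homomorphism through all refinements of its cover.

The purpose of this paper is to replace that analysis by a short argument. We work with covers $K$ by compact sets, and let $\Hom(K)$ be the space of homomorphisms defined on $K$. An equivalence between homomorphisms on $K$ and on $L$ is a homomorphism on the disjoint union $K\sqcup L$. Everything then comes down to showing that restriction
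$$
\Hom(K\sqcup L)\longrightarrow \Hom(K)
$$
is a local homeomorphism. Now an extension from $K$ to $K\sqcup L$ is a lift of a certain map through a local homeomorphism, subject to one equation between two such lifts. Lifts persist uniquely under small deformations, and therefore so does the equation.

\medskip
{\it A brief history of the problem.}\hspace{2mm}
The main result of \cite{C} is its Theorem 1.3, the orbispace structure on the set of maps. The Banach orbifold theorem, \cite[Theorem 1.4]{C}, is built on it. Haefliger \cite{Ha} gave a different construction, by pointed morphisms, for a connected, cocompact domain and a complete Riemannian target. Noohi \cite{N} showed that the mapping stack is a topological stack when the domain is presented by a compact groupoid; his theorem does not provide an \'etale presentation. Roberts and Vozzo \cite{RV} obtained a Fr\'echet orbifold when the domain is a compact manifold. Further constructions for smooth orbifolds are due to B. Chen, Du and Liao \cite{CDL} and, for compact orbifolds and by means of bibundles, to Sugimoto \cite{S}. We know of no proof other than Chen's which covers noncompact domains and arbitrary targets.

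\medskip
{\it Summary of main results.}\hspace{2mm}
We use the same notion of orbispace as \cite{C}.

\begin{stmt}{Definition 1.1}
An orbispace is the orbit space $X$ of an \'etale topological groupoid $\Gamma$, together with a decomposition $\Gamma_0=\bigsqcup_i\wU_i$ of the space of units into charts, such that $\Gamma$ restricts on each $\wU_i$ to the action groupoid $G_i\times\wU_i$ of a discrete group $G_i$. The open subset $\wU_i/G_i$ of $X$ is denoted by $U_i$.
\end{stmt}

The orbispace is called {\it paracompact, locally compact and Hausdorff} if the space $X$ has these properties, each $\wU_i$ is locally compact and Hausdorff, and each map $\wU_i\to U_i$ is proper. The groups $G_i$ may be infinite. The set $[X;X']$ of maps from $X$ to $X'$ is recalled in Definition 2.2.3.

\begin{stmt}{Theorem 1.2}
If $X$ is a paracompact, locally compact and Hausdorff orbispace and $X'$ is an arbitrary orbispace, then $[X;X']$ is an orbispace, defined by a canonical \'etale topological groupoid.
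\end{stmt}

Smooth orbifolds will be Hausdorff and second countable, with finite local groups which need not act effectively.

\begin{stmt}{Theorem 1.3}
Suppose that $X,X'$ are smooth orbifolds, $X$ is compact, and $1\le r<\infty$.
\begin{itemize}
\item[(1)] The space $[X;X']^r$ of $C^r$-maps is a smooth Banach orbifold. That is, it is a Hausdorff, second countable orbispace, its charts are open balls in Banach spaces with linear actions of finite groups, and its groupoid is smooth and \'etale.
\item[(2)] The smooth maps, and hence the $C^l$-maps for every $l\ge r$, are dense in $[X;X']^r$.
\end{itemize}
\end{stmt}

\begin{rmk}{Remark 1.4}
(1) In \cite{C} both groupoids are required to satisfy two conditions:
\begin{itemize}
\item[(C1)] $\Gamma$ is locally connected;
\item[(C2)] the source and target maps each send every component of the space of arrows from $\wU_i$ to $\wU_j$ homeomorphically onto a component of the image of that space.
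\end{itemize}
It is asked in \cite[Remark 1.6 (2)]{C} whether they can be removed. Theorem 1.2 assumes neither. They appear below only in Remarks 2.2.4 and 3.2.2, where our definitions are compared with those of \cite{C}.

(2) Several ingredients are borrowed. Equivalences are described as homomorphisms on a disjoint union of covers in \cite[II.4]{Ha}. Spaces of homomorphisms on covers serve as an atlas in \cite{N}, and closed covers are used for this purpose in \cite{RV}. Lemma 3.1.1 (c) is known for compact domains, cf. \cite{AGS}, and its proof resembles the standard argument for extending a section of a sheaf from a closed set \cite{G}. In \S3.3, the exponential charts follow \cite{E,C,Ha}, and the smoothing follows \cite{Hi,C}. The simplification lies in the proof of Lemma 3.2.1, which takes the place of \cite[Lemma 3.2.2]{C} and of the lemmas leading up to it.
\end{rmk}

Section 2 constructs the groupoid of maps, as yet without a topology. In \S3.1 we prove a lemma on function spaces. Theorems 1.2 and 1.3 are proved in \S3.2 and \S3.3.

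\section{Maps between orbispaces}

\subsection{Groupoids and covers}

Let $X,X'$ be as in Theorem 1.2, with groupoids $\Gamma,\Gamma'$ and charts $(\wU_i,G_i)$, $(\wU'_j,G'_j)$. We write $s,t$ for source and target, so that $\gamma\delta$ is defined when $s\gamma=t\delta$. Units are regarded as arrows. The projection to the orbit space, which is an open map, is denoted by $\pi$.

On the arrows from $\wU_i$ to $\wU_j$, the group $G_j$ acts freely and transitively along the fibres of $s$. Since $s$ has local sections, these arrows form a covering space of $\wU_i\cap\pi^{-1}(U_j)$. In particular, $\Gamma$ is locally compact and Hausdorff.

A {\it cover} is a family $K=\{K_\alpha\}$ of subsets of $\Gamma_0$ whose interiors together meet every orbit. We also write $K$ for the disjoint union of the members, and $K^\circ$ for that of their interiors. Set
$$
\Gamma[K]=\{(y,\gamma,x)\in K\times\Gamma\times K\mid s\gamma=x,\ t\gamma=y\}.
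$$
This is a topological groupoid with space of units $K$. Let $\Hom(K)$ be the set of continuous homomorphisms $\Gamma[K]\to\Gamma'$. These can be pulled back along any continuous map of covers over $\Gamma_0$.

A cover is {\it open} if its members are open. It is {\it compact} if its members are compact and the family $\{\pi(K_\alpha)\}$ is locally finite in $X$. For a compact cover, $K\to X$ is proper, and $\Gamma[K]$ is locally compact and Hausdorff. If the $G_i$ are finite, the coverings above are finite, and so $\Gamma[K]\to X$ is proper too.

A subset $S\subset\wU_i$ is {\it stable} if each translate $gS$, $g\in G_i$, either equals $S$ or is disjoint from it. A {\it labelled cover} $(K,\lambda)$ is a cover by stable sets, with a chart $\wU'_{\lambda(\alpha)}$ of $X'$ assigned to each member. We put
$$
\cO_{K,\lambda}=\{f\in\Hom(K)\mid f(K_\alpha)\subset\wU'_{\lambda(\alpha)}\text{ for all }\alpha\}.
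$$

\begin{stmt}{Lemma 2.1.1}
Every open cover by stable sets has a refinement which is a compact cover by stable sets, and vice versa.
\end{stmt}

\begin{prf}
Given the open cover, choose a locally finite family of compact sets $D_\alpha\subset X$ whose interiors cover $X$, each contained in $\pi(S)$ for some member $S\subset\wU_i$. Let $K_\alpha=S\cap\pi^{-1}(D_\alpha)$. This set is stable, and its interior meets every orbit over the interior of $D_\alpha$. It is closed in the compact set $\wU_i\cap\pi^{-1}(D_\alpha)$, because its complement there is cut out by the other translates of $S$. For the converse, pass to interiors.
\end{prf}

\subsection{Extension of groupoid homomorphisms}

Let $K,L$ be covers. A {\it bridge} from $K$ to $L$ is a space $A$, mapped continuously to the arrows of $\Gamma[K\sqcup L]$ going from $K$ to $L$, such that $t:A\to L$ has a continuous section near every point. We write elements of $A$ as though they were arrows.

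Since $\Gamma$ is \'etale, the arrows from $K^\circ$ to $L$ form a bridge. If $L$ is a compact cover, choose in each member finitely many compact sets, whose relative interiors cover it and over which this bridge has sections. Their disjoint union is a {\it proper bridge}: it is locally compact and Hausdorff, and $t:A\to L$ is proper.

\begin{stmt}{Lemma 2.2.1}
Let $A$ be a bridge from $K$ to $L$. Restriction to $\Gamma[K]$ and to $A$ identifies $\Hom(K\sqcup L)$ with the set of pairs $(f,u)$, where $f\in\Hom(K)$ and $u:A\to\Gamma'$ is a continuous map, such that
$$
s\,u(a)=f(sa)\quad\text{for all }a\in A, \leqno(2.2.1)
$$
$$
u(b)=u(a)\,f(a^{-1}b)\quad\text{for all }a,b\in A\text{ with }ta=tb. \leqno(2.2.2)
$$
\end{stmt}

\begin{prf}
The conditions are clearly necessary. Given $(f,u)$, add the units of $K$ to $A$, call the result $A^+$, and set $u=f$ on these units. Both conditions still hold. For $\gamma\in\Gamma[K\sqcup L]$, choose $a,b\in A^+$ with $ta=t\gamma$ and $tb=s\gamma$. Then $a^{-1}\gamma b\in\Gamma[K]$, and a homomorphism $F$ restricting to $(f,u)$ must be given by
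$$
F(\gamma)=u(a)\,f(a^{-1}\gamma b)\,u(b)^{-1}. \leqno(2.2.3)
$$
By (2.2.2), the right side does not depend on $a$ or $b$. It is multiplicative, since the middle factors $u(b)^{-1}u(b)$ cancel in a product. It is continuous, since $a$ and $b$ can locally be chosen to vary continuously. Taking $a,b$ to be units shows that $F$ restricts to $f$. Taking $\gamma=a$ and $b$ a unit shows that it restricts to $u$.
\end{prf}

\begin{stmt}{Lemma 2.2.2}
For any covers $K,L,M$, restriction is a bijection
$$
\Hom(K\sqcup L\sqcup M)\longrightarrow\Hom(K\sqcup L)\times_{\Hom(L)}\Hom(L\sqcup M).
$$
\end{stmt}

\begin{prf}
The disjoint union of a bridge from $L$ to $K$ and a bridge from $L$ to $M$ is a bridge from $L$ to $K\sqcup M$. Conditions (2.2.1) and (2.2.2) concern its two parts separately.
\end{prf}

Define an {\it arrow} from $f\in\Hom(K)$ to $f'\in\Hom(L)$ to be an element $F\in\Hom(K\sqcup L)$ restricting to $f$ and $f'$. To compose two arrows, glue them by Lemma 2.2.2 and restrict to $K\sqcup M$.

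This defines a groupoid. Three composable arrows glue to one homomorphism on a union of four covers, and both ways of composing them give its restriction to the first and the last. The identity of $f$ is its pull-back along $K\sqcup K\to K$, and the inverse of $F$ is $F$ read on $L\sqcup K$. The unit and inverse laws follow by pulling $F$ back to $K\sqcup K\sqcup L$ and to $K\sqcup L\sqcup K$, and symmetrically with $K$ and $L$ exchanged.

\begin{stmt}{Definition 2.2.3}
Two homomorphisms are equivalent if they are joined by an arrow. A map from $X$ to $X'$ is an equivalence class of elements of the sets $\cO_{K,\lambda}$, where $(K,\lambda)$ runs over the open labelled covers.
\end{stmt}

If $L$ refines $K$, the pull-back of $f$ along $K\sqcup L\to K$ is an arrow from $f$ to its restriction to $L$. By Lemma 2.1.1, compact labelled covers therefore give the same set $[X;X']$.

\begin{rmk}{Remark 2.2.4}
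Under (C1) and (C2) this is \cite[Definition 2.2.6]{C}. The connected stable open sets are the local charts used there, and any two covers have a common refinement $L$ by such charts. In \cite{C}, two homomorphisms are equivalent if they induce a common homomorphism on such an $L$. The formulas \cite[(2.2.5), (2.2.6)]{C} which define ``induce'' are our (2.2.3) for a bridge $A=L$, with $a$ and $u$ inverse to the elements $\xi$ and $\xi'$ used there. Every $u$ is of this form, since a continuous family of arrows over a connected chart lies in one component of $\Gamma'$, on which $s$ is injective. So a homomorphism on $L$ is induced by $f$ exactly when it is joined to $f$ by an arrow, and the two equivalence relations agree.
\end{rmk}

\section{Structure of mapping spaces}

\subsection{A preliminary lemma}

By a {\it space over $X$} we mean a locally compact Hausdorff space $Z$ with a continuous map $\pi:Z\to X$. A family of subsets $C_i\subset Z$ is {\it $X$-finite} if $\{\pi(C_i)\}$ is locally finite in $X$. For any topological space $Y$, we give the set $C(Z,Y)$ of continuous maps the topology with base
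$$
\bigcap_i\,[C_i,V_i],\qquad [C,V]=\{u\mid u(C)\subset V\}, \leqno(3.1.1)
$$
where $\{C_i\}$ is an $X$-finite family of compact sets and the $V_i\subset Y$ are open. For $Z=X$ this is the strong, or Whitney, topology \cite{Hi}. For compact $X$ it is the compact-open topology.

A neighbourhood (3.1.1) of $u$ can be shrunk so that all the $V_i$ belong to a prescribed base of $Y$. Indeed, each $C_i$ is a finite union of compact sets, each sent by $u$ into a basic open subset of $V_i$. We call this {\it subdividing}.

\begin{stmt}{Lemma 3.1.1}
\begin{itemize}
\item[(a)] Composition with a continuous map $Y\to Y_1$, or with a continuous map $Z_1\to Z$ over $X$, is continuous. The functor $C(Z,\cdot)$ preserves subspaces and finite products, and $C(\cdot,Y)$ turns finite disjoint unions into products.
\item[(b)] If $p:Z_1\to Z$ is a proper surjection over $X$, then $p^*:C(Z,Y)\to C(Z_1,Y)$ is an embedding.
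\item[(c)] If $Z\to X$ is proper and $q:Y_1\to Y$ is a local homeomorphism, then $q_*:C(Z,Y_1)\to C(Z,Y)$ is a local homeomorphism.
\end{itemize}
\end{stmt}

\begin{prf}
(a) For a product of targets, subdivide so that the $V_i$ are products. The rest is immediate from (3.1.1).

(b) The set $[C,V]$ is the preimage of $[p^{-1}C,V]$, and $p^{-1}C$ is compact, with the same image in $X$ as $C$.

(c) Pulling back a locally finite cover of $X$ by compact sets, we obtain an $X$-finite cover of $Z$ by compact sets. Add these sets to the $C_i$, with $V_i=Y_1$, and subdivide. We find that $C(Z,Y_1)$ has a base of sets $N=\bigcap_i[C_i,V_i]$ for which the $C_i$ cover $Z$ and $q$ is injective on each $V_i$. Clearly $q_*$ is injective on such an $N$. Moreover,
$$
q_*(N)=\bigcap_{i,j}\,[\,C_i\cap C_j,\ q(V_i\cap V_j)\,].
$$
For if $v$ belongs to the right side, the lifts $(q|_{V_i})^{-1}\circ v|_{C_i}$ agree on overlaps. As the $C_i$ form a locally finite closed cover, they glue to an element of $N$. The other inclusion is obvious. Since $\{C_i\cap C_j\}$ is $X$-finite, $q_*(N)$ is open.
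\end{prf}

\subsection{Proof of Theorem 1.2}

For a compact cover $K$, we topologize $\Hom(K)$ as a subspace of $C(\Gamma[K],\Gamma')$. Restrictions and pull-backs are continuous by Lemma 3.1.1 (a), and each $\cO_{K,\lambda}$ is open.

\begin{stmt}{Lemma 3.2.1}
Let $K,L$ be compact covers. For a proper bridge $A$, the identification $F\mapsto(f,u)$ of Lemma 2.2.1 is a homeomorphism. The restriction $\Hom(K\sqcup L)\to\Hom(K)$ is a local homeomorphism.
\end{stmt}

We first deduce the theorem.

\medskip
\begin{prf}[Proof of Theorem 1.2]
Take as space of units $\bigsqcup\cO_{K,\lambda}$, the union over all compact labelled covers without repeated members. Take as arrows from $\cO_{K,\lambda}$ to $\cO_{L,\mu}$ the open subset of $\Hom(K\sqcup L)$ lying over these two sets. By \S2.2 this is a groupoid whose set of orbits is $[X;X']$.

Its source and target maps are local homeomorphisms by Lemma 3.2.1. By the same lemma, the map in Lemma 2.2.2 is a continuous bijection between spaces \'etale over $\Hom(L)$, hence a homeomorphism. So composition is continuous. The unit and inverse maps are pull-backs. Thus we have an \'etale topological groupoid.

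It remains to identify its restriction to $\cO_{K,\lambda}$. The identity arrows form a proper bridge $A=K$ from $K$ to a second copy of $K$, for which (2.2.2) is vacuous. So an arrow in $\Hom(K\sqcup K)$ with source $f$ is just a continuous map $u:K\to\Gamma'$ with $s\circ u=f|_K$. Its target is
$$
\gamma\mapsto u(t\gamma)\,f(\gamma)\,u(s\gamma)^{-1},
$$
and arrows are composed by multiplying the maps $u$ pointwise. For $f\in\cO_{K,\lambda}$, the target lies in $\cO_{K,\lambda}$ exactly when $u$ sends each $K_\alpha$ into $G'_{\lambda(\alpha)}\times\wU'_{\lambda(\alpha)}$. This means that $u=(g,f|_K)$, with $g$ in the group
$$
G_{K,\lambda}=\prod_\alpha C(K_\alpha,G'_{\lambda(\alpha)}). \leqno(3.2.1)
$$
As a subspace of $C(K,\bigsqcup_jG'_j)$ this group is discrete, because the level sets of $g$ in the various $K_\alpha$ form an $X$-finite family of compact sets. Hence the restriction is the action groupoid $G_{K,\lambda}\times\cO_{K,\lambda}$, as required by Definition 1.1.
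\end{prf}

\begin{prf}[Proof of Lemma 3.2.1]
The map $F\mapsto(f,u)$ is continuous by Lemma 3.1.1 (a). For its inverse, let $Z$ be the space of triples $(a,\gamma,b)$ occurring in (2.2.3). The projection $Z\to\Gamma[K\sqcup L]$ is a proper surjection, because $t:A^+\to K\sqcup L$ is one. By (2.2.3) and Lemma 3.1.1 (a), the pull-back of $F$ to $Z$ depends continuously on $(f,u)$. By Lemma 3.1.1 (b), so does $F$.

Now let $E$ be the space of pairs $(f,u)$ satisfying only (2.2.1). The projection $E\to\Hom(K)$ is the pull-back of
$$
s_*:C(A,\Gamma')\to C(A,\Gamma'_0)
$$
along $f\mapsto f\circ s$. It is therefore a local homeomorphism, by Lemma 3.1.1 (c).

The space $A_2=\{(a,b)\in A\times A\mid ta=tb\}$ is also proper over $X$. The two sides of (2.2.2) define two continuous maps $E\to C(A_2,\Gamma')$. They have the same composite with the local homeomorphism
$$
s_*:C(A_2,\Gamma')\to C(A_2,\Gamma'_0),
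$$
since both sides have source $f(sb)$. Two continuous lifts of one map through a local homeomorphism agree on an open set. Hence $\Hom(K\sqcup L)$ is open in $E$.
\end{prf}

\begin{rmk}{Remark 3.2.2}
(1) The groupoid involves no choices. The space $\cO_{K,\lambda}$, and the arrows between two such spaces, depend only on the charts of $X$ and $X'$ which occur in the labelled covers. Enlarging the atlases of $X$ and $X'$ therefore only adds charts to that of $[X;X']$.

(2) We compare our topology with that of \cite{C}; nothing else depends on this. Assume (C1) and (C2), with connected charts. The {\it type} of $f$ is the function assigning to $\gamma$ the component of $\Gamma'$ which contains $f(\gamma)$. It corresponds to the datum $\{\rho_{\beta\alpha}\}$ of \cite{C}. Since $s$ is injective on components, a homomorphism of given type is determined by the maps $f|_{K_\alpha}$. On the homomorphisms of one type, our topology is given by finitely many compact-open conditions on each of these maps, which is the prescription \cite[(3.2.3)]{C}.

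In \cite{C}, the set of homomorphisms of each type is in addition declared open. If the $G_i$ are finite this is automatic, because $\Gamma[K]\to X$ is proper. For infinite $G_i$ it may give a finer topology, and Theorem 1.2 holds for that topology as well. To carry over Lemma 3.2.1, and with it the proof, it suffices to see that a homomorphism near $F\in\cO_{K\sqcup L,\lambda}$ which has the same type as $F$ on $K$ has the same type everywhere.

As $A$ is proper over $X$, the components of the three factors in (2.2.3) are the same for both homomorphisms. Suppose the factors pass through charts $j_0,\dots,j_3$, and let $D$ be the component of $\wU'_{j_0}\cap\pi^{-1}(U'_{j_1}\cap U'_{j_2}\cap U'_{j_3})$ containing the source of the product. By (C2), the three factors extend to a continuous composable family over $D$. So $D$ and their components determine the component of the product. Finally, keeping $D$ unchanged is an open condition: it amounts to finitely many compact-open conditions on each set $M_0\cap\pi^{-1}(\pi M_1\cap\pi M_2\cap\pi M_3)$, with the $M_k$ members of $K\sqcup L$, and these sets form an $X$-finite family.
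\end{rmk}

\subsection{Proof of Theorem 1.3}

Now $X,X'$ are smooth orbifolds and $X$ is compact. For a compact cover $K$, the space $\Gamma[K]$ is then compact. As in \S2.1, $\Gamma'$ is a Hausdorff manifold. Fix a Riemannian metric on $X'$ and lift it to $\Gamma'$, so that $s$ and $t$ are local isometries. An arrow $h$ acts on tangent vectors by the isometry $h_*=dt\circ(ds)^{-1}$.

Let $\Hom^r(K)$ and $\cO^r_{K,\lambda}$ consist of the homomorphisms which are $C^r$ on $K^\circ$. An extension of $f\in\Hom^r(K)$ to $K\sqcup L$ is again $C^r$: locally on $L^\circ$ it is $y\mapsto t\,u(a(y))$, where $a$ is a smooth family of arrows from $K^\circ$ to $y$ and $u(a(y))$ lifts $f(sa(y))$ through $s$. Thus being $C^r$ at a point of $X$ is a property of the map, and the same holds for smoothness.

Choose a finite disjoint union $B$ of closed balls in $K^\circ$ which is itself a cover. The {\it $C^r$-topology} on $\Hom^r(K)$ is induced by
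$$
\Hom^r(K)\hookrightarrow C(\Gamma[K],\Gamma')\times C^r(B,\Gamma'_0). \leqno(3.3.1)
$$
We use the following classical fact about a compact manifold with boundary $B$ and a Riemannian manifold $Y$ (\cite{E}; see also \cite[Appendix A]{AGS}). The space $C^r(B,Y)$ with its $C^r$-topology is a smooth Banach manifold. A chart at $\varphi$ is given by $\xi\mapsto\exp\xi$, on the $C^r$ sections $\xi$ of $\varphi^*TY$ which are everywhere shorter than the injectivity radius along $\varphi$.

\begin{stmt}{Lemma 3.3.1}
For compact covers, $\Hom^r(K)$ is a smooth Banach manifold whose structure does not depend on $B$, and the restriction $\Hom^r(K\sqcup L)\to\Hom^r(K)$ is a local diffeomorphism.
\end{stmt}

\begin{prf}
For $f\in\Hom^r(K)$, let $V_f$ be the space of continuous vector fields $\xi$ along $f|_K$ which are $C^r$ on $K^\circ$ and {\it invariant}:
$$
\xi(t\gamma)=f(\gamma)_*\,\xi(s\gamma)\quad\text{for all }\gamma\in\Gamma[K].
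$$
By this formula, an invariant field on one cover extends uniquely to any larger one. So restriction to $B$ identifies $V_f$ with a closed subspace of the Banach space of $C^r$ sections of $(f|_B)^*T\Gamma'_0$. Another choice $B_1$ gives an equivalent norm, by the open mapping theorem applied to $B\sqcup B_1$. Likewise, if $F\in\Hom^r(K\sqcup L)$ extends $f$, then restriction $V_F\to V_f$ is an isomorphism of Banach spaces.

Choose $\epsilon>0$ below the injectivity radius of $\Gamma'$ on a neighbourhood of the compact set $f(\Gamma[K])$. For $\xi\in V_f$, let $\xi(\gamma)\in T_{f(\gamma)}\Gamma'$ be the vector sent by $ds$ to $\xi(s\gamma)$, and hence by $dt$ to $\xi(t\gamma)$. If $\sup|\xi|<\epsilon$, put
$$
e_f(\xi)(\gamma)=\exp\xi(\gamma).
$$
This is a homomorphism. Indeed, for composable $\gamma,\delta$, the geodesics $c_\gamma(\tau)=\exp\tau\xi(\gamma)$ and $c_\delta(\tau)$ satisfy $sc_\gamma=tc_\delta$. The paths $c_\gamma c_\delta$ and $c_{\gamma\delta}$ are lifts of $sc_\delta$ through $s$ with the same initial point, so they coincide.

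Conversely, suppose $f_1\in\Hom^r(K)$ is everywhere at distance less than $\epsilon$ from $f$, and write $f_1(\gamma)=\exp v(\gamma)$ with $|v|<\epsilon$. Applying $s$ and $t$ gives $ds\,v(\gamma)=v(s\gamma)$ and $dt\,v(\gamma)=v(t\gamma)$. Hence $v|_K\in V_f$ and $f_1=e_f(v|_K)$.

Thus $e_f$ is a bijection from an open subset of $V_f$ onto a set which is open in the compact-open topology. On $B$, it is the classical chart restricted to a closed subspace. Therefore $e_f$ is a homeomorphism for the topology (3.3.1), and the changes of charts are smooth. In the charts $e_F$ and $e_f$, the restriction map is the linear isomorphism $V_F\to V_f$.
\end{prf}

For a map $\Phi$, let $|\Phi|$ be the induced map of orbit spaces.

\begin{stmt}{Lemma 3.3.2}
Fix a map $\Phi$. To every $x\in\Gamma_0$ and every $j$ with $|\Phi|(\pi x)\in U'_j$, one can assign a neighbourhood $N(x,j)$ of $x$ such that $\Phi$ is represented in $\cO_{K,\lambda}$ whenever each $K_\alpha$ lies in some $N(x,\lambda(\alpha))$.
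\end{stmt}

\begin{prf}
Let $f\in\Hom(M)$ represent $\Phi$. For $y$ near $x$, choose continuously an arrow $a(y)$ from $M^\circ$ to $y$, and an arrow $u(y)$ from $f(sa(y))$ into $\wU'_j$. These choices give a bridge $A=K$ from $M$ to $K$ and a map $u$ on it. Apply Lemma 2.2.1.
\end{prf}

\begin{prf}[Proof of Theorem 1.3]
(1) Use Lemma 3.3.1 in place of Lemma 3.2.1 in the proof of Theorem 1.2. This makes $[X;X']^r$ an orbispace with charts $\cO^r_{K,\lambda}$ and a smooth \'etale groupoid.

Every point of $\Gamma_0$ has arbitrarily small stable closed balls as neighbourhoods, namely the geodesic balls of an invariant metric. By Lemma 3.3.2 we may therefore use only finite covers by such balls. For these, $G_{K,\lambda}=\prod_\alpha G'_{\lambda(\alpha)}$ is finite.

The stabilizer $G_f$ of $f\in\cO^r_{K,\lambda}$ acts linearly on $V_f$, and we average the norm over it. The chart $e_f$ is $G_f$-equivariant, since the groups $G'_j$ act by isometries. As $\cO^r_{K,\lambda}$ is Hausdorff, the image of a small ball $D\subset V_f$ about $0$ is moved off itself by every element of $G_{K,\lambda}\setminus G_f$. So the groupoid restricts to $G_f\times D$ on this image. These are the required charts.

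To prove the Hausdorff property, let $\Phi\ne\Psi$. If $|\Phi|(p)\ne|\Psi|(p)$ for some $p\in X$, they are separated by evaluation at $p$, which is continuous. Otherwise Lemma 3.3.2 places both in one open set $\cO^r_{K,\lambda}/G_{K,\lambda}$. This is Hausdorff, being the quotient of a Hausdorff space by a finite group.

For second countability, fix countably many charts covering $X$ and $X'$. In the charts of $X$, fix countably many stable closed balls whose interiors form a base. By Lemma 3.3.2, the countably many $\cO^r_{K,\lambda}$ made from these data meet every orbit. Each is second countable by (3.3.1), since only finitely many charts of $X'$ are involved. As the orbit map is open, $[X;X']^r$ is second countable.

(2) Represent a given map by $f\in\cO^r_{K,\lambda}$, where the $K_\alpha$ are stable balls. Take them so small that each $f(K_\alpha)$ lies in a stable open set $W_\alpha$ which is equivariantly diffeomorphic to an open subset of a linear representation of its stabilizer. Small geodesic balls are such sets. Let $H_\alpha$ be the stabilizer of $K_\alpha$. Since $K_\alpha$ is connected, $f|_{K_\alpha}$ is equivariant for a homomorphism from $H_\alpha$ to the stabilizer of $W_\alpha$. Choose $H_\alpha$-invariant smooth functions $\chi_\alpha$ with compact support in $K_\alpha^\circ$, such that the sets $\{\chi_\alpha=1\}$ form a cover.

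Fix $\alpha$. Approximate $f$ in the $C^r$ sense near the support of $\chi_\alpha$ by a smooth map $h$ into the representation, and average over $H_\alpha$ to make $h$ equivariant. On $K_\alpha$, write
$$
f+\chi_\alpha(h-f)=\exp\xi .
$$
The field $\xi$ is $H_\alpha$-invariant and compactly supported in $K_\alpha^\circ$. It extends by invariance, and by zero elsewhere, to an element of $V_f$. This element tends to $0$ as $h$ tends to $f$; to see this, compute its norm with a $B$ consisting of one ball in $K_\alpha^\circ$ around the support of $\chi_\alpha$ and of other balls missing the orbits of that support.

The homomorphism $e_f(\xi)$ is thus arbitrarily close to $f$. It is smooth over the interior of $\{\chi_\alpha=1\}$, and also wherever $f$ was smooth. Repeating this step for each of the finitely many $\alpha$, we obtain a smooth map arbitrarily close to the given one.
\end{prf}

\end{document}
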